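\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=3cm,vmargin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\stir}[2]{\genfrac{\{}{\}}{0pt}{}{#1}{#2}}

\title{The symmetric coalescent and Stirling numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An exchangeable coalescent is symmetric if the rate of a collision depends only
on the numbers of blocks before and after it. Gonz\'alez Casanova, Mir\'o Pina
and Siri-J\'egousse characterized these processes by a possibly infinite measure
on the non-negative integers, starting from the integral representation of
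general $\Xi$-coalescents. We give a short proof by counting, which starts from
the consistency of the rates alone. The measure is obtained as a monotone limit
of the rates, and one inequality shows that it represents them.
\end{abstract}

\section{Introduction}

\subsection{Genealogies of populations with bottlenecks}

The Kingman coalescent \cite{Kingman}, whose lineages merge two at a time, is
the standard model for the genealogy of a large population. If a few individuals
can give rise to a sizeable fraction of the population, several groups of
lineages may merge at once, and one is led to the $\Xi$-coalescents of M\"ohle
and Sagitov \cite{MS} and Schweinsberg \cite{S2000}. Birkner et al.\
\cite{BBMST} pointed out that recurrent bottlenecks have this effect.

Gonz\'alez Casanova, Mir\'o Pina and Siri-J\'egousse \cite{GMS} studied, among
other models, bottlenecks that leave only $k$ individuals for one generation.
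Backwards in time, such an event throws the lineages into $k$ equally likely
boxes and merges those that share a box. They proved that the coalescents made
of these events and of binary mergers are singled out by a symmetry of their
rates. The purpose of this note is to give an elementary proof of that theorem.

\subsection{The family of symmetric coalescents}

Write $[b]=\{1,\dots,b\}$. An exchangeable coalescent is specified by finite
rates $\lambda(\pi)\ge0$, where $\pi$ runs over the partitions of $[b]$,
$b\ge2$, that have fewer than $b$ blocks. When $b$ lineages are present, they
merge according to $\pi$ at rate $\lambda(\pi)$, and this rate depends only on
the block sizes of $\pi$. Among $n\ge b$ lineages, the first $b$ must evolve as
if they were alone. Thus the rates are \emph{consistent}:
\begin{equation}\label{consistency}
\lambda(\pi)=\sum_{\pi'}\lambda(\pi'),
\end{equation}
where the sum is over the partitions $\pi'$ of $[n]$ whose restriction to $[b]$
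is $\pi$.

Let $\Delta=\{\zeta:\zeta_1\ge\zeta_2\ge\dots\ge0,\ \sum_i\zeta_i\le1\}$ and
$(\zeta,\zeta)=\sum_i\zeta_i^2$. For $\zeta\in\Delta$, throw $b$ balls
independently. Each falls in box $i\ge1$ with probability $\zeta_i$ and stays
alone with the remaining probability $\zeta_0=1-\sum_{i\ge1}\zeta_i$. Let
$P_\zeta(\pi)$ be the probability that the balls are grouped according to $\pi$.
Put $\xi^0=(0,0,\dots)$. The \emph{characterizing measure} of the coalescent is
the unique finite measure $\Xi$ on $\Delta$ such that, for every partition $\pi$
of $[b]$ into $r<b$ blocks,
\begin{equation}\label{paintbox}
\lambda(\pi)=\Xi(\{\xi^0\})\,\ind_{\{r=b-1\}}
+\int_{\Delta\setminus\{\xi^0\}}P_\zeta(\pi)\,\frac{\Xi(d\zeta)}{(\zeta,\zeta)}.
\end{equation}
That such a measure always exists is Schweinsberg's representation theorem
\cite[Theorem~2]{S2000}, which our proof does not use. That there is at most one
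is an easier fact, also from \cite{S2000}, and is implicit in the name; we
recall its proof in Remark~\ref{unique}.

\begin{definition}[\cite{GMS}]
An exchangeable coalescent is symmetric if, for all $1\le r<b$, the partitions
of $[b]$ into $r$ blocks all have the same rate. This rate is then denoted by
$\lambda_{b,r}$.
\end{definition}

For $k\ge1$, let $\xi^k=(\frac1k,\dots,\frac1k,0,\dots)$, with $k$ positive
entries. The following is Theorem~1.3 of \cite{GMS} (arXiv numbering).

\begin{theorem}\label{main}
An exchangeable coalescent is symmetric if and only if its characterizing
measure has the form
\begin{equation}\label{S}
S=F(0)\,\delta_{\xi^0}+\sum_{k\ge1}\frac{F(k)}{k}\,\delta_{\xi^k}
\end{equation}
for a measure $F$ on $\Z_+=\{0,1,2,\dots\}$ satisfying
\begin{equation}\label{finite}
F(0)<\infty\qquad\text{and}\qquad\sum_{k\ge1}\frac{F(k)}{k}<\infty.
\end{equation}
\end{theorem}

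In words, each pair of lineages merges at rate $F(0)$, and bottlenecks of size
$k$ occur at rate $F(k)$. The total rate of bottlenecks may be infinite.

\subsection{Symmetric rates and Gibbs partitions}

The proof in \cite{GMS} begins with the representation theorem, which rests on
the de Finetti theory of exchangeable partitions. It then compares two integrals
over $\Delta$, first to exclude unequal boxes and then to exclude $\zeta_0>0$.
Here we work with the array $(\lambda_{b,r})$ itself. It is determined by its
first column, and the entries of that column are sums of Stirling numbers
against the $n$-th row. Letting $n\to\infty$ produces $F$, with no appeal to
de Finetti's theorem or to a compactness argument.

The closest earlier work on such arrays is that of Gnedin and Pitman \cite{GP};
see also \cite[Section~5]{Gnedin}. If $\lambda_{2,1}>0$, the shifted array
$V_{m,r}=\lambda_{m+1,r}/\lambda_{2,1}$ solves their recursion for Gibbs
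partitions of type $\alpha=-\infty$. Their extreme solution with $k$ boxes
corresponds to $\xi^k$, and the partition into singletons corresponds to the
Kingman coalescent. We have not seen this link stated before. Through it,
Theorem~\ref{main} could also be deduced from their classification, which relies
on Martin boundary theory and on decomposition into extreme points. We use
neither, and our argument reproves this case of their result directly. The
reduction to the first column is taken from \cite[Section~3]{GP}. Passing to the
limit in an exact formula for $n$ elements is a classical approach to theorems
of de Finetti type, see \cite{DF}.

\subsection{Outline}

Section~\ref{charac} contains the proof of Theorem~\ref{main}. In
Section~\ref{measure} we recall why the characterizing measure is unique, and we
show how the argument of \cite{GMS} can be reduced to one identity if the
representation theorem is granted.

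\section{The symmetric coalescent}

\subsection{Characterization}\label{charac}

Let $(k)_r=k(k-1)\cdots(k-r+1)$, and let $\stir{m}{k}$ be the number of
partitions of $[m]$ into $k$ blocks. We need two facts:
\begin{equation}\label{stirling}
k\stir{m}{k}\le\stir{m+1}{k}
\qquad\text{and}\qquad
\lim_{m\to\infty}\frac{k!}{k^m}\stir{m}{k}=1.
\end{equation}
The first holds because $m+1$ can be added to any of the $k$ blocks. The second
says that $m$ balls thrown uniformly into $k$ boxes leave no box empty, with
probability tending to one.

\begin{proof}[Proof of Theorem~\ref{main}]
Let $F$ satisfy \eqref{finite}. If $\pi$ is a partition of $[b]$ into $r$ blocks
and $k\ge1$, then $P_{\xi^k}(\pi)=(k)_r/k^b$ and $(\xi^k,\xi^k)=1/k$. So the
rates that \eqref{paintbox} assigns to the measure \eqref{S} are
\[
\lambda^F_{b,r}:=F(0)\,\ind_{\{r=b-1\}}+\sum_{k\ge1}F(k)\,\frac{(k)_r}{k^b},
\]
and they are symmetric. For the converse, we take a symmetric coalescent and
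construct $F$ satisfying \eqref{finite} with $\lambda_{b,r}=\lambda^F_{b,r}$ for
all $1\le r<b$. This says that $S$ is its characterizing measure.

\medskip
\noindent\textbf{Step 1.} The element $b+1$ either joins one of $r$ blocks or
forms a new one, so \eqref{consistency} gives
\begin{equation}\label{rec}
\lambda_{b,r}=r\,\lambda_{b+1,r}+\lambda_{b+1,r+1},\qquad 1\le r<b.
\end{equation}
Every array $\lambda^F$ satisfies the same recursion, since
$k\,(k)_r=r\,(k)_r+(k)_{r+1}$. As \eqref{rec} expresses column $r+1$ in terms of
column $r$, it is enough to obtain $\lambda_{b,1}=\lambda^F_{b,1}$ for all
$b\ge2$. The recursion also shows that $k^n\lambda_{n,k}$ is non-increasing in
$n>k$, so we may define
\[
F(k):=\lim_{n\to\infty}\frac{k^n}{k!}\,\lambda_{n,k}\in[0,\infty),\qquad k\ge1.
\]

\noindent\textbf{Step 2.} Fix $b\ge2$ and $K\ge1$, and let $n>\max(b,K)$. Gluing
$1,\dots,b$ together, we see that $\stir{n-b+1}{k}$ partitions of $[n]$ into $k$
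blocks have these elements in one block. Hence, by \eqref{consistency},
\begin{equation}\label{column}
\lambda_{b,1}=\sum_{k=1}^{n-1}\stir{n-b+1}{k}\lambda_{n,k}.
\end{equation}
By the limit in \eqref{stirling}, the $k$-th term tends to $F(k)\,k^{1-b}$ as
$n\to\infty$. By the inequality in \eqref{stirling}, it is at most
$k^{2-b}\stir{n-1}{k}\lambda_{n,k}$. Using \eqref{column} for $b=2$, we find
that the terms with $k>K$ add up to at most $K^{2-b}\lambda_{2,1}$. Letting
$n\to\infty$ therefore gives
\[
0\ \le\ \lambda_{b,1}-\sum_{k=1}^{K}F(k)\,k^{1-b}\ \le\ K^{2-b}\,\lambda_{2,1}.
\]
Now let $K\to\infty$. For $b=2$ we learn that
$F(0):=\lambda_{2,1}-\sum_{k\ge1}F(k)/k$ lies in $[0,\lambda_{2,1}]$, so
\eqref{finite} holds and $\lambda_{2,1}=\lambda^F_{2,1}$. For $b\ge3$ the upper
bound tends to zero, so $\lambda_{b,1}=\lambda^F_{b,1}$.
\end{proof}

\begin{remark}
The number of blocks jumps from $n$ to $k$ at rate $\stir{n}{k}\lambda_{n,k}$.
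By \eqref{stirling}, $F(k)$ is the limit of this rate as $n\to\infty$. The
Kingman part $F(0)$ is the mass that escapes to $k=\infty$ in \eqref{column}
when $b=2$.
\end{remark}

\subsection{Two remarks on the characterizing measure}\label{measure}

For $m\ge2$ and $\zeta\in\Delta$, let $p_m=\sum_{i\ge1}\zeta_i^m$. This is the
probability that $m$ given balls share a box, and $p_2=(\zeta,\zeta)$.

\begin{remark}\label{unique}
Here is the standard reason why at most one finite measure satisfies
\eqref{paintbox}. Split $[b]$ into groups of sizes $2,m_1,\dots,m_j$, with
$j\ge0$ and all $m_i\ge2$. Summing \eqref{paintbox} over the partitions that
keep each group within a block gives $\int_\Delta p_{m_1}\cdots p_{m_j}\,d\Xi$,
so the rates determine these integrals. The space $\Delta$ is compact in the
product topology, and the $p_m$ are continuous because $\zeta_i\le1/i$. They
separate points, since $\zeta_1=\lim_m p_m^{1/m}$,
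$\zeta_2=\lim_m(p_m-\zeta_1^m)^{1/m}$, and so on. The Stone--Weierstrass theorem
concludes.
\end{remark}

\begin{remark}
If the existence of $\Xi$ is granted, the converse in Theorem~\ref{main} has a
second proof. The idea of comparing the partitions $123|4$ and $12|34$ is due to
\cite{GMS}; we only observe that their two cases are covered by a single
variance. Since $P_\zeta(123|4)=p_3-p_4$ and $P_\zeta(12|34)=p_2^2-p_4$,
\[
\lambda(123|4)-\lambda(12|34)
=\int_{\Delta\setminus\{\xi^0\}}\frac{p_3-p_2^2}{p_2}\,d\Xi,
\qquad
p_3-p_2^2=\zeta_0\,p_2^2+\sum_{i\ge1}\zeta_i(\zeta_i-p_2)^2.
\]
Symmetry makes the integral vanish. So, for $\Xi$-almost every $\zeta\ne\xi^0$,
we have $\zeta_0=0$ and all positive $\zeta_i$ are equal, that is, $\zeta=\xi^k$
for some $k\ge1$. Thus $\Xi$ has the form \eqref{S}, and \eqref{finite}
expresses its finiteness.
\end{remark}

\end{document}
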